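\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{Rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\End}{\operatorname{End}}
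\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\xt}{\widetilde{x}}
\newcommand{\yt}{\widetilde{y}}
\newcommand{\htt}{\widetilde{h}}

\title{Noncongruence subgroups of least index in $\SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a totally imaginary number field $k$ and $n\ge3$, Bass, Milnor and Serre showed that $\SL_n(\Ok_k)$ has noncongruence subgroups. We determine their least index for every $n\ge 3$ when $k$ contains $\sqrt{-1}$, and for all large $n$ when $k=\Q(\sqrt{-3})$. When $k$ has no nontrivial root of unity of odd order, we show that the least index is $c(k)^{n^2+O(n)}$ for an explicit integer $c(k)$.
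\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a totally imaginary number field of degree $d$, with ring of integers $\Ok_k$ and group of roots of unity $\mu(k)$. For a finite place $v$, let $e_v$ be the absolute ramification index and $q_v$ the size of the residue field. Let $n\ge3$. The congruence kernel of $\SL_n(\Ok_k)$ is $\mu(k)$ by \cite{BMS}, so some subgroups of finite index contain no principal congruence subgroup. Write $\nu(n,k)$ for the least index of such a subgroup.

In rank one, the problem of finding the least index has a long history. The answer for $\SL_2(\Z)$ is $7$ \cite{Wo}. Grunewald and Schwermer treated the Bianchi groups \cite{GS}, and Mason and Schweizer took up the function field case \cite{MS}. We know of no case with $n\ge3$ in which $\nu(n,k)$, or even its rate of growth, has been found. The kernels of the power residue symbols in \cite{BMS} have index about $2^{4n^2}$ over the Gaussian integers and about $3^{3n^2}$ over the Eisenstein integers. Adjoining the upper unipotent matrices halves these exponents.

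Our purpose is to find the true values. If $k$ contains $\sqrt{-1}$, we prove that
\[
\nu(n,k)=\begin{cases}2^{1+d(n^2-1)/2}&\text{if $n$ is odd},\\ 2^{1+d(n^2-2)/2}&\text{if $n$ is even}.\end{cases}
\]
For $k=\Q(\sqrt{-3})$ and large $n$, the answer is $3^{n^2}$ if $3\nmid n$ and $3^{n^2-1}$ if $3\mid n$. Whenever $|\mu(k)|$ is a power of $2$, we obtain
\[
\nu(n,k)=c(k)^{n^2+O(n)},\qquad c(k)=\prod_{v\mid2}q_v^{\lceil e_v/2\rceil}.
\]
The same method shows that the least index of a subgroup of $\SL_n(\Z)$ which lifts to the universal cover of $\SL_n(\R)$ is $2^{n^2+O(n)}$. We do not determine $\nu(n,k)$ for every field; the cases that remain are listed at the end.

The problem comes down to finding the smallest genuine \emph{monomial} representations of the $p$-fold metaplectic cover of $\prod_{v\mid p}\SL_n(\Ok_v)$. The closest earlier work on such covers is that of Karasiewicz \cite{Ka} and of Karasiewicz and Takeda \cite{KT}, who construct types of minimal depth for double covers over $2$-adic fields. The requirement that the representation be monomial is what produces the ceiling in $c(k)$. The paper is arranged in four sections.
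\begin{itemize}
\item[\S1.] We recall the metaplectic covers and reduce the problem to the places above one prime.
\item[\S2.] We construct large subgroups over which the cover splits, using subrings of $\Ok_v$ made of approximate $p$th powers.
\item[\S3.] We prove the lower bounds. Representations of large level are handled by induction on $n$, and those of small level by a commutator pairing. Odd ramification requires, in addition, an inequality between the size of an isotropic space of matrices and that of its stabilizer.
\item[\S4.] We compare the primes $p$ and deduce the results stated above.
\end{itemize}

\section{Preliminaries}

Fix a prime $p$, and identify the group $\mu_p$ of $p$th roots of unity with a subgroup of $\C^\times$. Until \S1.3, $F$ is a finite extension of $\Q_p$ containing $\mu_p$. We write $\Ok$ for its ring of integers, $\pp=\varpi\Ok$ for the maximal ideal, $\F_q$ for the residue field and $e$ for the valuation of $p$. Put
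\[
N=\frac{pe}{p-1},\qquad r_p(n)=\begin{cases}n^2-1&\text{if }p\nmid n,\\ n^2-2&\text{if }p\mid n.\end{cases}
\]
The integer $N$ is a multiple of $p$, and exactly $e$ of the integers between $0$ and $N$ are prime to $p$. The integer $r_p(n)$ is the rank of the form $\tr(XY)$ on $\fsl_n(\F_q)$.

\subsection{The Hilbert symbol}

Let $(\ ,\ )$ be the Hilbert symbol of order $p$ on $F$, and put $U^i=1+\pp^i$ for $i\ge1$. We use the following standard facts; see \cite[Appendix to Ch.~I]{BMS} and \cite{FV}.
\begin{enumerate}
\item[(H1)] $U^{N+1}\subseteq F^{\times p}$ and $(\Ok^\times,U^N)=1$.
\item[(H2)] $(U^i,U^j)=1$ whenever $i+j>N$.
\item[(H3)] The formula $\psi(z)=(\varpi,1-\varpi^Nz)^{-1}$ defines a nontrivial additive character $\psi$ of $\F_q$.
\end{enumerate}

\subsection{The local cover}

For $n\ge3$, the $p$-fold metaplectic cover of $\SL_n(F)$ is the push-out of the Steinberg group $\St_n(F)$ along $\{u,v\}\mapsto(u,v)$; see \cite{Ma}. These covers are compatible with block embeddings, and for $n\le2$ we define the cover by restriction. The preimage of a subgroup $H$ is denoted $\Ht$.

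Let $\xt_{ij}(a)$ and $\htt_{ij}(u)$ be the images of the usual elements of $\St_n(F)$. The $\xt_{ij}(a)$ satisfy the Steinberg relations. Conjugation by a lift of a diagonal matrix $t$ sends $\xt_{ij}(a)$ to $\xt_{ij}(t_it_j^{-1}a)$. For distinct $j,l\neq1$ we have, by \cite[\S9]{Mi},
\begin{equation}\label{E:torus}
\htt_{1j}(u)\htt_{1j}(v)=(u,v)\,\htt_{1j}(uv),\qquad [\htt_{1j}(u),\htt_{1l}(v)]=(u,v).
\end{equation}
The Dennis--Stein symbol $\langle a,b\rangle$, normalized as in \cite[III.5.11]{We}, maps to $(a,1-ab)$. This means that, for $a\ne0$ and $ab\ne1$,
\begin{equation}\label{E:DS}
\xt_{21}\Big(\frac{-b}{1-ab}\Big)\,\xt_{12}(-a)\,\xt_{21}(b)\,\xt_{12}\Big(\frac{a}{1-ab}\Big)=(a,1-ab)\,\htt_{12}(1-ab).
\end{equation}

An open subring $R\subseteq\Ok$ is local, with $R^\times=R\cap\Ok^\times$. Let $L(R)$ be the group generated by all $\xt_{ij}(R)$. For a proper ideal $\fa\subset R$, let $L(R,\fa)$ be the normal subgroup of $L(R)$ generated by all $\xt_{ij}(\fa)$. Since $R$ is local, these groups map onto $\SL_n(R)$ and onto the principal congruence subgroup $\SL_n(R,\fa)$.

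\begin{Lem}\label{L:split}
Let $n\ge3$.
\begin{enumerate}
\item If $(R^\times,R^\times)=1$, then $L(R)\cap\mu_p=1$.
\item If $(R^\times,1+\fa)=1$, then $L(R,\fa)\cap\mu_p=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use two theorems of Stein and Dennis \cite{SD}, valid for a local ring $R$ and $n\ge3$. First, the kernel of $\St_n(R)\to\SL_n(R)$ is generated by the symbols $\{u,v\}$ with $u,v\in R^\times$. This gives (1). Second, the intersection of that kernel with the normal subgroup generated by the $x_{ij}(\fa)$ is generated by the symbols $\langle a,b\rangle$ with $a\in R$ and $b\in\fa$.

For (2), it therefore suffices to show that $(a,1-ab)=(b,1-ab)^{-1}$ is trivial for nonzero $a\in R$ and $b\in\fa$. If $a$ is a unit, this is the hypothesis. Otherwise $a'=(a-1)/(1-b)$ is a unit of $R$ and $1-ab=(1-b)(1-a'b)$. Hence $(b,1-ab)=(b,1-a'b)=1$.
\end{proof}

Put $K=\SL_n(\Ok)$ and $K_i=\SL_n(\Ok,\pp^i)$. For $i\ge1$, the map $1+\varpi^iX\mapsto X$ identifies $K_i/K_{i+1}$ with $\fsl_n(\F_q)$. For $n\ge3$ and $i\ge N$, put $E_i=L(\Ok,\pp^i)$. This is a normal subgroup of $\Kt$. By (H1) and Lemma \ref{L:split}, we have $\Kt_i=\mu_p\times E_i$.

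\subsection{Monomial representations}

Let $(F_v)_{v\in S}$ be a finite family of fields as above, and let $\nn=(n_v)$ be a family of nonnegative integers. Objects attached to $F_v$ carry the subscript $v$. Put
\[
G=G(\nn)=\prod_{v\in S}\SL_{n_v}(\Ok_v).
\]
Let $\Gt$ be the extension of $G$ by $\mu_p$ obtained from the product of the local covers by multiplying the copies of $\mu_p$.

All representations are complex, smooth, nonzero and of finite dimension. A representation is \emph{genuine} if $\mu_p$ acts through its inclusion in $\C^\times$. It is \emph{monomial} if it has a basis whose lines are permuted by the group. We define
\[
m(\nn)=\text{the least dimension of a genuine monomial representation of }\Gt.
\]
Equivalently, $m(\nn)$ is the least index of an open subgroup $H\subseteq G$ such that $\Ht$ has a genuine character. Suppose that $p$ divides $|\mu(k)|$, that the $F_v$ are the completions of $k$ above $p$, and that every $n_v$ equals $n$. We then write $G_p$ and $m_p(n,k)$ for $G$ and $m(\nn)$.

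\subsection{The congruence kernel}

Let $\Gamma=\SL_n(\Ok_k)$ with $n\ge3$. By \cite{BMS}, \cite{Mo} and \cite{Ma}, the profinite completion $\widehat\Gamma$ is the central extension of $\prod_v\SL_n(\Ok_v)$ by $\mu(k)$ defined by the Hilbert symbols. At places prime to $p$, the symbol of order $p$ is trivial on units and the $p$-fold cover splits over $\SL_n(\Ok_v)$. Thus, for each prime $p$ dividing $|\mu(k)|$,
\begin{equation}\label{E:completion}
\widehat\Gamma/\mu(k)^p\;\cong\;\Gt_p\times\prod_{v\nmid p}\SL_n(\Ok_v).
\end{equation}
A subgroup of finite index in $\Gamma$ is a congruence subgroup if and only if its closure contains $\mu(k)$.

\begin{Lem}\label{L:reduce}
We have $\nu(n,k)\ge\min_p\,p\cdot m_p(n,k)$, where $p$ runs over the primes dividing $|\mu(k)|$. If $\Gt_p$ splits continuously over an open subgroup $H$, then $\nu(n,k)\le p\,[G_p:H]$.
\end{Lem}

\begin{proof}
Let $\Delta$ be a noncongruence subgroup. Its closure meets the cyclic group $\mu(k)$ in a proper subgroup, which lies in $\mu(k)^p$ for some $p$ dividing $|\mu(k)|$. The image $D$ of the closure in \eqref{E:completion} then meets $\mu_p$ trivially. So $D\mu_p$ has a genuine character, and its index is at most $[\Gamma:\Delta]/p$. Inducing this character and restricting to $\Gt_p$ gives the first assertion.

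For the second, the product of a lift of $H$ with the factors prime to $p$ is an open subgroup of index $p[G_p:H]$ in \eqref{E:completion}, and it does not contain $\mu_p$.
\end{proof}

\subsection{Two facts about finite groups}

Let $B:P\times Q\to\C^\times$ be a pairing of finite abelian groups, with left kernel $P_0$. If $B$ is trivial on a product $P'\times Q'$ of subgroups, then $P'/(P'\cap P_0)$ embeds in the dual of $Q/Q'$. Hence
\begin{equation}\label{E:pairing}
[P:P']\,[Q:Q']\ge[P:P_0].
\end{equation}

The second fact is a consequence of the theorems of Aschbacher \cite{As} and Liebeck \cite{Li} on subgroups of the classical groups. It depends on the classification of finite simple groups.

\begin{Lem}[Aschbacher, Liebeck]\label{L:AL}
There is an absolute constant $C_0$ such that every irreducible subgroup of $\GL_m(\F_q)$ not containing $\SL_m(\F_q)$ has order at most $q^{m^2/2+C_0m}$.
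\end{Lem}

Indeed, the bound can be read off for the irreducible geometric classes. The remaining maximal subgroups have order less than $q^{3m}$ modulo scalars, or are alternating or symmetric groups of degree at most $m+2$ modulo scalars. We take $C_0\ge1$, so that the bound holds for every subgroup when $m\le2$.

\section{Subgroups over which the cover splits}

In this section every $n_v$ is equal to $n\ge3$. For each of the local fields, put $s=\lceil N/2\rceil$ and
\[
R=\{x^p+y:\ x\in\Ok,\ y\in\pp^s\}.
\]
Since $s\le e$, the ring $\Ok/\pp^s$ is isomorphic to $\F_q[T]/(T^s)$. So $R$ is an open subring of $\Ok$ with residue field $\F_q$, and $R^\times\subseteq\Ok^{\times p}U^s$. Counting modulo $\pp^s$ gives
\begin{equation}\label{E:index}
[\Ok:R]=q^{\#\{0<i<N/2\,:\ p\nmid i\}},\qquad [\SL_n(\Ok):\SL_n(R)]=[\Ok:R]^{n^2-1}.
\end{equation}

\subsection{Odd $p$, or even ramification}

\begin{Prop}\label{P:upper}
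Suppose that $p$ is odd or that every $e_v$ is even. Put $b=\prod_vq_v^{e_vr_p(n)/2}$. Then $\Gt$ splits over an open subgroup of index $b$, except possibly when $p=2$, $n\equiv2\bmod4$, and some $F_v(\sqrt{-1})/F_v$ is ramified. In that case it splits over an open subgroup of index at most $2b$.
\end{Prop}

\begin{proof}
Consider one field. If $N/2$ is an integer, the hypothesis makes it a multiple of $p$. The symmetry $i\mapsto N-i$ in \eqref{E:index} then gives $[\Ok:R]=q^{e/2}$ in all cases.

We check that $(R^\times,R^\times)=1$. If $2s>N$, this follows from (H2). If $2s=N$, then $p\mid s$ and
\[
1+z^p\varpi^s\equiv(1+z\varpi^{s/p})^p\pmod{\pp^{s+1}}\qquad(z\in\Ok).
\]
So $R^\times\subseteq\Ok^{\times p}U^{s+1}$, and (H2) applies again. By Lemma \ref{L:split}, the group $L=\prod_vL(R_v)$ is a lift of $\prod_v\SL_n(R_v)$ to $\Gt$. This proves the proposition when $p\nmid n$.

Now let $p\mid n$. For a unit $u$ of one of the fields, put $t(u)=\htt_{12}(u)\cdots\htt_{1n}(u)$. This element lies over $\operatorname{diag}(u^{n-1},u^{-1},\dots,u^{-1})$. It normalizes $L$ because $u^n\in R^\times$, and it belongs to $L$ if $u\in R^\times$. Let $\Ht$ be generated by $L$, $\mu_p$ and all the $t(u)$ at all places. Then $\Ht/L$ is an extension of $\prod_v\Ok_v^\times/R_v^\times$ by $\mu_p$. As $[\Ok^\times:R^\times]=[\Ok:R]$, we have $[G:H]=b$.

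By \eqref{E:torus},
\[
t(u)t(v)=(u,v)^{n(n-1)/2}\,t(uv).
\]
Therefore $[t(u),t(v)]=(u,v)^{n(n-1)}=1$, and $\Ht/L$ is abelian. If $p$ is odd or $4\mid n$, then $t(u)^p=t(u^p)\in L$. Otherwise $p=2$ and $t(u)^2\in(u,-1)L$. The symbol $(u,-1)$ is trivial on all units when $F(\sqrt{-1})/F$ is unramified.

Thus the $p$th power map on $\Ht/L$ is a homomorphism to $\mu_p$, and it is trivial outside the exceptional case. Its kernel is an $\F_p$-vector space containing $\mu_p$. The preimage of a complement to $\mu_p$ in this kernel is the required lift.
\end{proof}

\begin{Rmk}
The rings $R$ for $\Q_2(\sqrt{-1})$ and $\Q_3(\sqrt{-3})$ are $\Z_2+2\Ok$ and $\Z_3+3\Ok$. In the cubic case and in small rank, the resulting groups are familiar from the work of Kubota \cite{Ku}, Patterson \cite{Pa}, and Bump and Hoffstein \cite{BH}. The idea of passing to a nonmaximal order to kill a wild symbol also occurs in \cite{Br}.
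\end{Rmk}

\subsection{Odd ramification}

\begin{Prop}\label{P:upperodd}
If $p=2$ and $e$ is odd, then $\Kt$ splits over an open subgroup of index at most $q^{(e+1)n^2/2+n}$.
\end{Prop}

\begin{proof}
Here $s=e$ and $[\Ok:R]=q^{(e-1)/2}$. The set
\[
\fa=\{y^2+z:\ y\in\pp,\ z\in\pp^{e+1}\}
\]
is an ideal of $R$. We have $|R/\pp^{e+1}|=q^{(e+3)/2}$ and $|\fa/\pp^{e+1}|=q^{(e-1)/2}$, so $|R/\fa|=q^2$. From $1+y^2=(1+y)^2-2y$ we get $1+\fa\subseteq\Ok^{\times2}U^{e+1}$. Hence $(R^\times,1+\fa)=1$ by (H2), and $L(R,\fa)$ meets $\mu_2$ trivially.

The $\xt_{ij}(R)$ with $i<j$ generate a lift of the upper unipotent subgroup of $\SL_n(R)$. This lift normalizes $L(R,\fa)$, and its elements over $\SL_n(R,\fa)$ lie in $L(R,\fa)$. The product of the two groups is therefore a lift of the group of matrices in $\SL_n(R)$ that are upper unipotent modulo $\fa$. The index of that group in $\SL_n(R)$ is at most $q^{2n^2}/q^{n(n-1)}$. Now apply \eqref{E:index}.
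\end{proof}

For $F=\Q_2$ this is the classical splitting over $\Gamma_1(4)$; cf.\ \cite{Ka}.

\section{Lower bounds for monomial representations}

\subsection{Level and descent}

Let $\tau$ be a genuine representation of $\Gt$, and suppose that $n_v\ge2$. The \emph{level} $c_v$ of $\tau$ at $v$ is the least $c\ge0$ such that $\tau$ is trivial on $\xt_{12}(\pp_v^c)$. Then $\tau$ is trivial on all $\xt_{ij}(\pp_v^{c_v})$ and on their conjugates.

The next lemma uses the method of Landazuri and Seitz \cite{LS}. We need to know that it preserves monomiality.

\begin{Lem}\label{L:descent}
Let $\tau$ be a genuine monomial representation of $\Gt(\nn)$. Fix $v$ with $n=n_v\ge2$, and omit $v$ from the notation. Let $\nn'$ be obtained from $\nn$ by replacing $n$ with $n-2$. Then $c\ge N$, and $\dim\tau\ge\Lambda\cdot m(\nn')$, where
\[
\Lambda=\begin{cases}q^{(c-1)(n-1)}(q^{n-1}-1)&\text{if }n\ge3,\\ q^e/2&\text{if $n=2$ and $p=2$},\\ q^N/3&\text{if $n=2$ and $p$ is odd}.\end{cases}
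\]
\end{Lem}

\begin{proof}
Suppose that $c<N$. Take $a\in\Ok\smallsetminus\{0\}$ and $b\in\pp^{N-1}$. Then $\tau$ is trivial on the left side of \eqref{E:DS}, so $\htt_{12}(1-ab)$ acts by $(a,1-ab)^{-1}$. Comparing the pairs $(\varpi,b)$ and $(1,\varpi b)$ gives $(\varpi,1-\varpi b)=1$ for all $b\in\pp^{N-1}$. This contradicts (H3).

The elements $\xt_{1j}(\Ok)$, for $2\le j\le n$, generate a group $Y\cong\Ok^{n-1}$. Some character $\xi$ of $Y$ occurring in $\tau$ is trivial on $\pp^cY$ but not on $\pp^{c-1}Y$. Such characters correspond to the unimodular vectors in $(\Ok/\pp^c)^{n-1}$.

If $n\ge3$, there are $\Lambda$ of these vectors, and the lower right block $\SL_{n-1}(\Ok)$ permutes them transitively. If $n=2$, the orbit of $\xi$ under the diagonal torus has as many elements as there are squares in $(\Ok/\pp^c)^\times$. For odd $p$, this number is at least $q^{N-1}(q-1)/2\ge\Lambda$. For $p=2$, it is at least $q^{e-1}(q-1)\ge\Lambda$, because $u^2\equiv u'^2\bmod4$ implies $u\equiv u'\bmod2$. In every case $\dim\tau\ge\Lambda\dim\tau_\xi$, where $\tau_\xi$ is the $\xi$-eigenspace.

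We may choose $\xi$ to be trivial on $\xt_{1j}(\Ok)$ for $j\ge3$. Then $\Gt(\nn')$, embedded through the lower right block, normalizes $Y$ and fixes $\xi$. So it acts genuinely on $\tau_\xi$. Group the lines of a monomial basis of $\tau$ into $Y$-orbits. The span of one orbit is induced from a character of a subgroup of the abelian group $Y$, so it contains $\xi$ at most once. Thus $\tau_\xi$ is a direct sum of lines permuted by $\Gt(\nn')$, and $\dim\tau_\xi\ge m(\nn')$.
\end{proof}

\subsection{The commutator pairing}

We first consider a single field. For $p=2$, the level bound above and the calculation below are close to the study of minimal depth in \cite{KT}.

\begin{Lem}\label{L:comm}
Let $n\ge3$ and $0<i<N$. Let $x\in K_i$ and $y\in K_{N-i}$ have images $X,Y\in\fsl_n(\F_q)$. For any lifts $\xt$ and $\yt$,
\[
[\xt,\yt]\in\psi\big(i\tr(XY)\big)\,E_N.
\]
\end{Lem}

\begin{proof}
The images of $K_i$ and $K_{N-i}$ commute in $K/K_N$. So the commutator in $\Kt/E_N$ is a bimultiplicative map $\beta:K_i\times K_{N-i}\to\mu_p$, invariant under conjugation by $K$. The function $\psi(i\tr(XY))$ has the same properties. We may therefore assume that $\xt=\xt_{12}(a)$ with $a\in\pp^i$, and that $y$ is diagonal or elementary.

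Unless $y$ is elementary in position $(2,1)$, the relations in \S1.2 put $[\xt,\yt]$ in $E_N$, and $\tr(XY)=0$. So let $\yt=\xt_{21}(b)$ with $b\in\pp^{N-i}$. We have $\htt_{12}(1-ab)\in E_N$, since $\htt_{12}(u)$ is a word in root elements which is congruent to $\htt_{12}(1)=1$ modulo $E_N$ when $u\in U^N$. Reducing \eqref{E:DS} modulo $E_N$ gives $\beta(x,y)=(a,1-ab)^{-1}$.

If $a\in\pp^{i+1}$, this is $1$ by (H1). Otherwise $a$ is $\varpi^i$ times a unit, and (H1) and (H3) give $\beta(x,y)=\psi(i\,ab/\varpi^N)$, as required.
\end{proof}

Return to a family of fields, with every $n_v\ge3$. For $0<t\le1$, put $G_t=\prod_vK_{v,\lceil tN_v\rceil}$. The graded pieces of this filtration are
\[
\fg_t=\bigoplus_{v:\ tN_v\in\Z}\fsl_{n_v}(\F_{q_v}).
\]
For an open subgroup $H\subseteq G$, let $\fh_t\subseteq\fg_t$ be the image of $H\cap G_t$. Let $\overline H$ be the image of $H$ in $\overline G=\prod_v\SL_{n_v}(\F_{q_v})$. Then
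\begin{equation}\label{E:graded}
[G:H]\ge[\overline G:\overline H]\prod_{0<t<1}[\fg_t:\fh_t].
\end{equation}

\begin{Lem}\label{L:small}
Suppose that a genuine monomial representation $\tau$ has $c_v\le N_v+1$ for every $v$. Then there are an open subgroup $H$ with $[G:H]\le\dim\tau$ and matrices $A_v\in\fgl_{n_v}(\F_{q_v})$ with the following properties.
\begin{enumerate}
\item The group $\overline H$ fixes each $A_v$ modulo scalars.
\item For $0<t<1$, the pairing
\[
B_t(X,Y)=\prod_{v:\ tN_v\in\Z}\psi_v\Big(\tr\big((tN_vX_v+[A_v,X_v])\,Y_v\big)\Big)
\]
on $\fg_t\times\fg_{1-t}$ is trivial on $\fh_t\times\fh_{1-t}$.
\end{enumerate}
If $c_v=N_v$ for every $v$, then all the $A_v$ can be taken to be $0$. Whenever all the $A_v$ are scalar,
\begin{equation}\label{E:heis}
\dim\tau\ge\prod_vq_v^{e_vr_p(n_v)/2}.
\end{equation}
\end{Lem}

\begin{proof}
Let $\Ht_1$ be the stabilizer of one line of a monomial basis, and let $\chi_1$ be its character on that line. Put $M=G_1$. The group $\prod_vE_{v,N_v+1}$ lies in $\ker\chi_1$, and the quotient of $\Mt$ by it is abelian. So the restriction of $\chi_1$ to $\Ht_1\cap\Mt$ has exactly $[M:H_1\cap M]$ extensions to $\Mt$, and $H_1$ permutes them.

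Choose one extension $\theta$, let $H_2$ be its stabilizer in $H_1$, and put $H=H_2M$. Then $[G:H]\le[G:H_1]\le\dim\tau$. The characters $\chi_1$ and $\theta$ combine to give a genuine character $\chi$ of $\Ht$.

On $E_{v,N_v}/E_{v,N_v+1}\cong\fsl_{n_v}(\F_{q_v})$, write $\theta(Z)=\psi_v(\tr(A_vZ))$. The matrix $A_v$ is unique modulo scalars, which proves (1). It can be taken to be $0$ if $c_v=N_v$.

Let $x\in H\cap G_t$ and $y\in H\cap G_{1-t}$. At a place with $tN_v\in\Z$, the image of $[x_v,y_v]$ in $K_{v,N_v}/K_{v,N_v+1}$ is $[X_v,Y_v]$. At any other place, Lemma \ref{L:comm} puts $[\xt_v,\yt_v]$ in $E_{v,N_v+1}$. By the same lemma and the identity $\tr(A[X,Y])=\tr([A,X]Y)$, we get $B_t(X,Y)=\chi([\xt,\yt])=1$. This is (2).

Finally, suppose that the $A_v$ are scalar. The part of $B_t$ at $v$ has rank $r_p(n_v)$ when $tN_v$ is an integer prime to $p$, and there are $e_v$ such values of $t$. Multiply the inequalities \eqref{E:pairing} over all $t$ and use \eqref{E:graded}. The result is $[G:H]^2\ge\prod_vq_v^{e_vr_p(n_v)}$.
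\end{proof}

\subsection{A bound for all fields}

\begin{Prop}\label{P:lower}
For every $n\ge3$ and every prime $p$ dividing $|\mu(k)|$,
\[
m_p(n,k)\ge2^{d\,r_2(n)/2}.
\]
\end{Prop}

\begin{proof}
Note that $r_2(1)=0$, $r_2(2)=2$, and $r_2(n)-r_2(n-2)=4(n-1)$ for $n\ge3$. Put $d_v=[F_v:\Q_p]$, so that $\sum_{v\mid p}d_v=d$. Let $b_v(0)=1$, and let $b_v(n)=2^{d_vr_2(n)/2}$ for $n\ge1$, with one exception: for $p=2$, put $b_v(2)=2^{d_v-1}$.

We prove that $m(\nn)\ge\prod_vb_v(n_v)$ by induction on $\sum n_v$. Places with $n_v\le1$ can be discarded. Let $\tau$ be a genuine monomial representation.

Suppose first that $p$ is odd. Then $d_v\ge2$ and $q_v^{N_v}=p^{d_vp/(p-1)}\ge5^{d_v}$. Apply Lemma \ref{L:descent} at any place. If $n_v=2$, then $\Lambda\ge5^{d_v}/3\ge2^{d_v}$. If $n_v\ge3$, then
\[
\Lambda\ge\tfrac89\,5^{d_v(n_v-1)}\ge4^{d_v(n_v-1)}.
\]
In both cases $\Lambda\ge b_v(n_v)/b_v(n_v-2)$, and the induction applies.

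Now let $p=2$, so that $q_v^{e_v}=2^{d_v}$ and $N_v=2e_v$. If some $n_v=2$, then $\Lambda=b_v(2)$ at that place. If some place has $n_v\ge3$ and $c_v>N_v$, then
\[
\Lambda\ge3\cdot4^{d_v(n_v-1)}\ge b_v(n_v)/b_v(n_v-2).
\]
Again the induction applies. Otherwise $n_v\ge3$ and $c_v=N_v$ at every place, and the bound is \eqref{E:heis}.
\end{proof}

\subsection{Isotropic subgroups and their stabilizers}

When $p=2$ and the $e_v$ are odd, $\fh_{1/2}$ is isotropic and is stable under $\overline H$. The next two lemmas show that $\fh_{1/2}$ and $\overline H$ cannot both be large. In this subsection all fields are finite of characteristic $2$, and each is equipped with a nontrivial additive character.

\begin{Lem}\label{L:irred}
For $1\le i\le l$, let $W_i$ be a vector space of dimension $m_i$ over a field with $Q_i$ elements and character $\psi_i$. Let $H\subseteq\prod_i\GL(W_i)$ act irreducibly on each $W_i$. Let $\fm$ be an $H$-stable additive subgroup of $\bigoplus_i\End(W_i)$ on which the pairing $\prod_i\psi_i(\tr(X_iY_i))$ is trivial. Then
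\[
|H|\,|\fm|\le\prod_iQ_i^{m_i^2+(C_0+1)m_i}.
\]
\end{Lem}

\begin{proof}
Call $i$ \emph{free} if $m_i\ge3$ and $H$ contains the subgroup $\SL(W_i)$ of the $i$th factor.

We first bound $\fm$. Let $i$ be free and let $X\in\fm$. Take a nilpotent $Z\in\End(W_i)$ of rank one and a scalar $a$, and put $g=1+aZ\in H$. Since $X$ pairs trivially with $gXg^{-1}-X\in\fm$,
\[
1=\psi_i\big(\tr(X_igX_ig^{-1})-\tr(X_i^2)\big)=\psi_i\big(a^2\tr(X_iZ)^2\big).
\]
Every scalar is a square, so $\tr(X_iZ)=0$ for all such $Z$. Hence $X_i$ is scalar. The elements of $\fm$ vanishing at every free index form an isotropic subgroup of the sum of the other $\End(W_i)$. By \eqref{E:pairing},
\begin{equation}\label{E:m}
|\fm|\le\prod_{i\text{ free}}Q_i\prod_{i\text{ not free}}Q_i^{m_i^2/2}.
\end{equation}

Next we bound $H$. Let $D$ be its image in the product of the factors that are not free. For such an index $i$, let $H_i$ and $H_i'$ be the subgroups of $H$ acting trivially on the non-free $W_j$ with $j<i$ and with $j>i$, respectively. Let $P_i$, $D_i$ and $D_i'$ be the images of $H$, $H_i$ and $H_i'$ in $\GL(W_i)$. Then $D_i$ and $D_i'$ are normal in $P_i$, and
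\[
|D|=\prod|D_i|=\prod|D_i'|.
\]
We claim that $|D_i||D_i'|\le Q_i^{m_i^2+2C_0m_i}$. By Lemma \ref{L:AL}, we may assume that $m_i\ge3$ and $P_i\supseteq\SL(W_i)$.

Suppose that $D_i$ and $D_i'$ both contain the perfect group $\SL(W_i)$. Then $[H_i,H_i']$ maps onto $\SL(W_i)$. It is trivial at the other non-free indices, and has determinant $1$ at the free ones. Its free components can be cancelled inside $H$, so $i$ is free, a contradiction. Thus one of $D_i$ and $D_i'$ is normalized by $\SL(W_i)$ without containing it, and so consists of scalars. This proves the claim. It follows that
\[
|H|\le\prod_{i\text{ free}}Q_i^{m_i^2}\prod_{i\text{ not free}}Q_i^{m_i^2/2+C_0m_i}.
\]
Multiplying by \eqref{E:m} completes the proof.
\end{proof}

\begin{Lem}\label{L:finite}
Let $V_v=\F_{q_v}^{n_v}$, $\fg=\bigoplus_v\End(V_v)$ and $A\in\fg$. Let $H\subseteq\prod_v\GL(V_v)$ commute with $A$. Let $\fm\subseteq\fg$ be an $H$-stable additive subgroup on which
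\[
B(X,Y)=\prod_v\psi_v\big(\tr((X_v+[A_v,X_v])Y_v)\big)
\]
is trivial. Then $|H|\,|\fm|\le\prod_vq_v^{n_v^2+(C_0+1)n_v}$.
\end{Lem}

\begin{proof}
Choose a composition series of each $V_v$ for the $\F_{q_v}$-algebra generated by $H$ and $A_v$. Let $W_1,\dots,W_l$ be all the factors. Give them integer weights $w_i$, decreasing from the bottom of each series to the top, such that the differences $w_i-w_j$ with $i\ne j$ are all distinct.

The weights define a decreasing filtration of $\fg$, stable under $H$ and $\ad A$. Its graded piece in degree $0$ is $\bigoplus_i\End(W_i)$. Its other nonzero pieces are the spaces $\fg_{ij}=\Hom(W_j,W_i)$, in degree $w_i-w_j$, for distinct factors of the same $V_v$. Let $\fm_0$ and $\fm_{ij}$ be the graded pieces of $\fm$. The pairing $B$ induces pairings between opposite degrees, and these are trivial on the graded pieces of $\fm$.

For $w_i>w_j$, the inequality \eqref{E:pairing} gives
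\[
|\fm_{ij}|\,|\fm_{ji}|\le|\fg_{ij}|\cdot\big|\ker(1+\ad A\mid\fg_{ij})\big|.
\]
Let $H'$ and $H_0$ be the kernel and the image of $H\to\prod_i\GL(W_i)$. For $h\in H'$, the matrix $h-1$ has positive degree and commutes with $A$. Hence
\[
|H'|\le\prod_{w_i>w_j}\big|\ker(\ad A\mid\fg_{ij})\big|.
\]
The two kernels in $\fg_{ij}$ meet trivially. Therefore
\begin{equation}\label{E:off}
|H|\,|\fm|\le|H_0|\,|\fm_0|\prod_{i\ne j}|\fg_{ij}|.
\end{equation}

By Schur's lemma, $A$ generates a finite field $k_i$ in $\End(W_i)$ over the ground field, and $H_0$ acts irreducibly on $W_i$ over $k_i$. Put $\fc=\bigoplus_i\End_{k_i}(W_i)$. On $\fc$ we have $\ad A=0$, so $B$ is the pairing of Lemma \ref{L:irred}, with the characters $\psi_v\circ\tr_{k_i/\F_{q_v}}$. That lemma, applied to $\fm_0\cap\fc$, gives
\[
|H_0|\,|\fm_0\cap\fc|\le|\fc|\prod_i|W_i|^{C_0+1}.
\]
The index of $\fm_0\cap\fc$ in $\fm_0$ is at most the index of $\fc$ in $\bigoplus_i\End(W_i)$. Substituting in \eqref{E:off}, we obtain $|H||\fm|\le|\fg|\prod_v|V_v|^{C_0+1}$.
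\end{proof}

\subsection{Double covers}

\begin{Thm}\label{T:two}
Let $p=2$ and put $f_v=\lceil e_v/2\rceil$. There is a constant $C$, depending only on the $e_v$, such that for all $\nn$
\[
m(\nn)\ge\prod_vq_v^{f_vn_v^2-Cn_v}.
\]
\end{Thm}

\begin{proof}
Take $C=C_0+3+2\max e_v$, and argue by induction on $\sum n_v$. A place with $n_v\le2$ contributes a factor at most $1$, so it can be discarded by restriction. Let $\tau$ be a genuine monomial representation.

If $c_v\ge4f_v$ at some place, then Lemma \ref{L:descent} applies with $\Lambda\ge q_v^{4f_v(n_v-1)-1}$. Since $n_v^2-(n_v-2)^2=4(n_v-1)$, the induction finishes this case. As $c_v\ge2e_v$, the case always occurs when some $e_v$ is even.

We may thus assume that every $e_v$ is odd and that $c_v\le2e_v+1$. Take $H$ and the $A_v$ from Lemma \ref{L:small}. We estimate the factors of \eqref{E:graded} in two groups.

First consider $t\ne1/2$. For $0<i<e_v$ and $t=i/N_v$, the part of $B_t$ at $v$ has rank at least $\rk(i+\ad A_v)-2$, where the operator acts on $\fgl_{n_v}$. Among these $i$, there are $(e_v-1)/2$ of each parity. Also
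\[
\rk(\ad A_v)+\rk(1+\ad A_v)\ge n_v^2.
\]
So \eqref{E:pairing} gives
\[
\prod_{t\ne1/2}[\fg_t:\fh_t]\ge\prod_vq_v^{(e_v-1)(n_v^2-4)/2}.
\]

For $t=1/2$, each $tN_v=e_v$ is odd, so $B_{1/2}$ is the pairing of Lemma \ref{L:finite}. The centralizer of $(A_v)$ in $\overline H$ has index at most $\prod q_v$, and it stabilizes $\fh_{1/2}$. Since $|\SL_n(\F_q)|\ge q^{n^2-2}$ and $|\fsl_n(\F_q)|=q^{n^2-1}$, that lemma gives
\[
[\overline G:\overline H]\,[\fg_{1/2}:\fh_{1/2}]\ge\prod_vq_v^{n_v^2-(C_0+1)n_v-4}.
\]
The product of the two estimates proves the theorem, because $(e_v-1)/2+1=f_v$.
\end{proof}

\subsection{The cubic cover over $\Q_3(\sqrt{-3})$}

\begin{Prop}\label{P:three}
Let $k=\Q(\sqrt{-3})$. Then $m_3(n,k)=3^{r_3(n)}$ for $n\ge6$.
\end{Prop}

\begin{proof}
There is one place above $3$, with $q=3$, $e=2$ and $N=3$. Write $m(n)$ for $m(\nn)$. The upper bound is Proposition \ref{P:upper}.

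We begin with a rough lower bound. For $n\ge3$, a genuine monomial representation of level $3$ has dimension at least $3^{r_3(n)}$, by \eqref{E:heis}. One of larger level has dimension at least $3^{4(n-1)}(1-3^{1-n})\,m(n-2)$, by Lemma \ref{L:descent}. Starting from $m(1),m(2)\ge1$, we obtain for all $n\ge1$
\[
m(n)\ge3^{n^2-4}\prod_{j\ge2}(1-3^{-j})\ge3^{n^2-5}.
\]

Now let $n\ge6$, and let $\tau$ be a genuine monomial representation of level $c$. If $c\ge5$, then Lemma \ref{L:descent} gives
\[
\dim\tau\ge3^{5(n-1)-1}\,3^{(n-2)^2-5}=3^{n^2+n-7}\ge3^{r_3(n)}.
\]
If $c\le4$, take $H$ and $A$ from Lemma \ref{L:small}. By \eqref{E:heis}, we may assume that $A$ is not scalar. Then $\delta=\rk(\ad A)$ is at least $2n-2$. As $|\overline H|\le3\cdot3^{n^2-\delta}$, we have $[\overline G:\overline H]\ge3^{\delta-3}$.

The operators $1+\ad A$ and $1-\ad A$ on $\fgl_n$ are adjoint for the trace form, so their kernels have equal dimension. These kernels meet trivially and lie in the image of $\ad A$. Hence $B_{1/3}$ has rank at least $n^2-\delta/2-2$. By \eqref{E:pairing} and \eqref{E:graded},
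\[
\dim\tau\ge3^{n^2+\delta/2-5}\ge3^{n^2+n-6}\ge3^{r_3(n)}.\qedhere
\]
\end{proof}

\section{The least index}

\subsection{Even ramification above $2$}

\begin{Thm}\label{T:even}
Let $k$ be totally imaginary of degree $d$, and let $n\ge3$. Then
\[
\nu(n,k)\ge2^{1+d\,r_2(n)/2}.
\]
Suppose that $e_v$ is even for every $v\mid2$. Then equality holds if $n\not\equiv2\bmod4$, or if $k(\sqrt{-1})/k$ is unramified above $2$. In the remaining case, $\nu(n,k)$ is at most twice the bound.
\end{Thm}

\begin{proof}
The lower bound follows from Lemma \ref{L:reduce} and Proposition \ref{P:lower}. The upper bounds follow from Lemma \ref{L:reduce} and Proposition \ref{P:upper} with $p=2$, since $\prod_{v\mid2}q_v^{e_v}=2^d$.
\end{proof}

\begin{Cor}
If $k$ contains $\sqrt{-1}$, then $\nu(n,k)=2^{1+d\,r_2(n)/2}$ for all $n\ge3$. In particular, the least index of a noncongruence subgroup of $\SL_n(\Z[\sqrt{-1}])$ is $2^{n^2}$ for odd $n$ and $2^{n^2-1}$ for even $n$.
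\end{Cor}

\subsection{Arbitrary ramification above $2$}

\begin{Thm}\label{T:general}
Let $k$ be totally imaginary, and suppose that $|\mu(k)|$ is a power of $2$. Then
\[
\nu(n,k)=c(k)^{n^2+O(n)},\qquad c(k)=\prod_{v\mid2}q_v^{\lceil e_v/2\rceil},
\]
where the implied constant depends only on the $e_v$ with $v\mid 2$.
\end{Thm}

\begin{proof}
Only $p=2$ occurs in Lemma \ref{L:reduce}. The lower bound is then Theorem \ref{T:two}. For the upper bound, apply Proposition \ref{P:upper} at the places with $e_v$ even and Proposition \ref{P:upperodd} at the others, and take the product of the splittings.
\end{proof}

\begin{Thm}\label{T:eis}
For all sufficiently large $n$, the least index of a noncongruence subgroup of $\SL_n$ over the Eisenstein integers is $3^{n^2}$ if $3\nmid n$, and $3^{n^2-1}$ if $3\mid n$.
\end{Thm}

\begin{proof}
Let $k=\Q(\sqrt{-3})$. Proposition \ref{P:upper} with $p=3$ and Lemma \ref{L:reduce} give $\nu(n,k)\le3^{1+r_3(n)}$. The primes dividing $|\mu(k)|$ are $2$ and $3$. For $n\ge6$, Proposition \ref{P:three} gives $3\,m_3(n,k)=3^{1+r_3(n)}$. Since $2$ is inert in $k$, Theorem \ref{T:two} gives $m_2(n,k)\ge4^{n^2-Cn}$, which exceeds $3^{n^2}$ for large $n$. Lemma \ref{L:reduce} completes the proof.
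\end{proof}

\begin{Cor}
For every imaginary quadratic field $k$,
\[
\lim_{n\to\infty}\nu(n,k)^{1/n^2}=\begin{cases}2&\text{if $2$ ramifies in $k$},\\ 3&\text{if }k=\Q(\sqrt{-3}),\\ 4&\text{otherwise}.\end{cases}
\]
\end{Cor}

\subsection{Subgroups of $\SL_n(\Z)$}

\begin{Thm}\label{T:Z}
For $n\ge3$, the least index of a subgroup of $\SL_n(\Z)$ which lifts to the universal cover of $\SL_n(\R)$ is $2^{n^2+O(n)}$. Thus $\Gamma_1(4)$ is optimal up to a factor $2^{O(n)}$.
\end{Thm}

\begin{proof}
The kernel of $\St_n(\Z)\to\SL_n(\Z)$ has order $2$ and is generated by $\{-1,-1\}$; see \cite[\S10]{Mi}. The symbol $(-1,-1)$ is $-1$ over both $\R$ and $\Q_2$. So $\St_n(\Z)$ is the preimage of $\SL_n(\Z)$ in the universal cover of $\SL_n(\R)$, and also in the double cover $\Kt$ of $\SL_n(\Z_2)$. It is therefore a dense subgroup of
\[
\Kt\times\prod_{\ell\ne2}\SL_n(\Z_\ell).
\]

The group $E_2$ determines a lift of the principal congruence subgroup $\Gamma(4)$. By the congruence subgroup property of $\SL_n(\Z)$ \cite{BMS}, every subgroup of finite index in $\St_n(\Z)$ contains the part of this lift over some $\Gamma(4M)$. Hence the displayed product is the profinite completion of $\St_n(\Z)$.

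As in Lemma \ref{L:reduce}, a subgroup which lifts has index at least $m(\nn)$, for the single field $\Q_2$ and $\nn=(n)$. This is at least $2^{n^2-Cn}$ by Theorem \ref{T:two}. By Proposition \ref{P:upperodd}, the group $\Gamma_1(4)$ lifts and has index at most $2^{n^2+n}$.
\end{proof}

\begin{Rmk}
Theorem \ref{T:even} and its corollary do not use the classification of finite simple groups. It enters Theorems \ref{T:general}, \ref{T:eis} and \ref{T:Z} through Lemma \ref{L:AL}.
\end{Rmk}

\begin{Rmk}
We have not removed the factor $2$ in the last case of Theorem \ref{T:even}, found the terms $O(n)$, or treated small $n$ in Theorem \ref{T:eis}. Suppose finally that $k\ne\Q(\sqrt{-3})$ has both a nontrivial root of unity of odd order and a place above $2$ of odd ramification index. For such a field, our upper and lower bounds do not determine the rate of growth.
\end{Rmk}

\end{document}
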